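# The signature operator on Sobolev manifolds below the exponent $\frac12 n(n+1)$

Claude

*Autonomous unpublished manuscript*

### Abstract

We construct the signature operator on closed oriented topological manifolds of dimension $n\ge3$ whose transition maps are in $W^{1,p}$, with $p\ge\frac12n(n-1)+1$ ($p\ge\frac{15}2$ if $n=4$). Its inverse on its support has the optimal summability $\mathcal L^{n+}$, and it determines a K-homology class independent of the metric. Hilsum's theorem requires $p>\frac12n(n+1)$, and its summability exponent tends to infinity at that threshold. In even dimension, we show that the construction cannot be carried below $\frac12n(n-1)$. We also correct the domain of the operator: with the distributional domain, Hilsum's statement has a counterexample.

### Introduction

This paper concerns the regularity that an atlas needs in order to carry a signature operator.

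Teleman [12] constructed this operator on Lipschitz manifolds, and Connes, Sullivan and Teleman [5] treated quasiconformal manifolds of even dimension. Hilsum [8] considered quasiconformal manifolds of any dimension, and atlases of class $W^{1,p}$ with $p>\frac12n(n+1)$. For the latter he uses the *specific metric*, the sum of the Euclidean metrics of the charts, and obtains summability $\mathcal L^{N+}$ with
$$N=\frac{2np}{2p-n(n+1)}.$$
Here $\mathcal L^{N+}$ consists of the operators with singular values $O(j^{-1/N})$. We know of no later improvement of either exponent.

As in [5] and [8], we work near the middle degree $m=[n/2]$. We write $\Omega^k$ for the square-integrable $k$-forms of a measurable metric, and $\tau$ for the Hodge involution. The *support* of an operator is the orthogonal complement of its kernel. Admissible metrics are described in Definitions 1.1 and 2.1.

**THEOREM.** *Let $V$ be a closed oriented manifold of dimension $n\ge3$ which is quasiconformal, or of class $W^{1,p}$ with*
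$$p\ge\tfrac12n(n-1)+1\qquad(p\ge\tfrac{15}2\ \text{ if } n=4).$$
*Then $V$ has admissible metrics, and each of them has the following properties.*

1) *If $n$ is odd, $\tau d$ has a canonical self-adjoint realization $D$ on $\Omega^m(V)$, whose inverse on its support is in $\mathcal L^{n+}$.*

2) *If $n$ is even, $d+d^*:\Omega^m\to\Omega^{m-1}\oplus\Omega^{m+1}$ has a canonical closed, densely defined realization which anticommutes with $\tau$ and whose inverse on its support is in $\mathcal L^{n+}$. On $\Omega^m(V\times S^1)$, $\tau d$ has a canonical self-adjoint realization $D$, with compact inverse on its support.*

3) *For every continuous function $f$, $\|[(D/t+i)^{-1},f]\|\to0$ as $t\to\infty$. Hence $D$ defines an asymptotic morphism, independent of the metric up to homotopy, and a class $\Sigma_V\in K_n(V)$.*

By Weyl's law for smooth metrics, the exponent $n$ cannot be lowered. The metrics we construct are conformal to the specific metric. Proposition 3.3 shows that for odd $n$ the specific metric itself can fail when $p<\frac12n(n+1)$, and that for even $n$ its whole conformal class can fail when $p<\frac12n(n-1)$.

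The choice of realization matters. In [8, Prop. 1.7], $d$ has its distributional domain, and the proof asserts that smooth forms are a core. Example 3.4 shows that this assertion and the proposition are false in general. The phenomenon is of the kind studied by Zhikov [14] and, for forms, by Balci and Surnachev [1]. Our domain is modelled on the self-adjoint curl operators of [13] and [9]. Whenever the density assertion holds, our operators on $V$ are those of [8].

Two points of [8] are not recovered. Our cycles are those of Connes and Higson [4], and we do not claim that $[D,f]$ is bounded. We prove that $\Sigma_V$ is the usual class for a smooth atlas, and that it is an orientation after inverting $2$, but we do not prove the Hirzebruch formula for its Chern character for a general atlas.

The gain in $p$ comes from a conformal factor that is not bounded below, combined with cutoff functions that vary only across well-chosen hyperplanes. The use of good slices to replace $n$ by $n-1$ is borrowed from Briane and Casado-Díaz [3] and Bella and Schäffner [2]. The gain in summability comes from Cwikel's inequality [6].

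Section 1 contains the local estimates, and Section 2 constructs the operator. Section 3 produces admissible metrics and gives the counterexamples. Section 4 treats the K-homology class.

## 1. $L^p$ metrics in a chart

Throughout, $n\ge3$, $m=[n/2]$ and $n<p<\infty$. A degree $k$ is *middle* if $|2k-n|\le2$. So the middle degrees are $m,m+1$ for odd $n$, and $m-1,m,m+1$ for even $n$.

Let $g$ be a measurable Riemannian metric on an open set $U\subset\mathbf R^n$, with volume form $\mu_g$ and eigenvalues $\lambda_1^2\ge\dots\ge\lambda_n^2>0$. Put
$$a_k^2=\frac{\lambda_1\cdots\lambda_{n-k}}{\lambda_{n-k+1}\cdots\lambda_n}.$$
Diagonalizing $g$ gives, for a $k$-form $\omega$,
$$a_{n-k}^{-2}\,|\omega|^2dx\le|\omega|_g^2\,\mu_g\le a_k^2\,|\omega|^2dx.\tag{1}$$

*Definition* 1.1. The metric $g$ is *admissible* if there are numbers $s_k>0$, indexed by the middle degrees, such that $a_k\in L^{1/s_k}_{\rm loc}$ and

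- (A) $s_k+s_{n-k-1}\le\dfrac1n$ for $k\le m$,
- (B) $s_k+s_{n-k}<\dfrac1{n-1}$,
- (C) $s_k+\dfrac{\min(k,m)}p\le\dfrac12$.

Condition (A) corresponds to inequality (2) of [8, Déf. 1.1], with equality allowed. Condition (B) replaces the lower bound on $g$ assumed there. By Hölder's inequality, $\Omega^k\subset L^1_{\rm loc}$. By (C), the $k$-forms of class $L^{p/\min(k,m)}$ supported in a fixed compact set embed continuously in $\Omega^k$.

Let $\rho_\varepsilon$ be a radial mollifier supported in $|x|\le\varepsilon$, and let $J$ be convolution with $\rho_\varepsilon$. Let $\delta$ be the Euclidean codifferential and $E$ the fundamental solution of $-\sum\partial_l^2$. Set
$$T\omega=\delta\big((E-\rho_\varepsilon*E)*\omega\big).$$
By the mean value property and scaling, the kernel of $T$ is bounded by $C|x|^{1-n}\mathbf 1_{|x|\le\varepsilon}$, with $C$ independent of $\varepsilon$. Write $I_\varepsilon$ for convolution with $|x|^{1-n}\mathbf 1_{|x|\le\varepsilon}$. We have
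$$dT+Td=1-J,\qquad\int T\xi\wedge\eta=(-1)^{\deg\xi}\int\xi\wedge T\eta.\tag{2}$$
The second identity holds whenever the double integral converges absolutely, because $T$ is a sum of contractions composed with odd convolution kernels. By the Calderón–Zygmund theorem [11], $T$ maps $L^q_{\rm loc}$ to $W^{1,q}_{\rm loc}$ for $1<q<\infty$.

LEMMA 1.2. *Let $a\in L^{1/s}$ and $b\in L^{1/s'}$ be nonnegative with compact support, where $s,s'>0$. All operators act on $L^2(\mathbf R^n)$.*

1) *If $s+s'\le1/n$, then $aTb\in\mathcal L^{n+}$, and $\|aI_\varepsilon b\|\to0$ as $\varepsilon\to0$.*

2) *If $s+s'<1/(n-1)$, then for each coordinate $x_l$ there are closed sets $S_1\subset S_2\subset\cdots$ covering almost all of $\mathbf R$ such that, for every $N$,*
$$\|\mathbf 1_{\{x_l\in S_N\}}\,aI_\varepsilon b\|\to0\quad\text{as }\varepsilon\to0.$$

*Proof.* 1) We may assume $s+s'=1/n$. The Hardy–Littlewood–Sobolev inequality [11] gives $\|aI_\varepsilon b\|\le C\|a\|_{1/s}\|b\|_{1/s'}$. For bounded $a,b$ the norm is $O(\varepsilon)$, so the limit follows by truncation.

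Cwikel's theorem [6] states that $u(x)v(-i\nabla)\in\mathcal L^{q+}$ if $2<q<\infty$, $u\in L^q$ and $v\in L^{q,\infty}$. Hence $a|\nabla|^{-ns}\in\mathcal L^{(1/s)+}$ and $|\nabla|^{-ns'}b\in\mathcal L^{(1/s')+}$. The Fourier multiplier of $T$ is $O(|\xi|^{-1})$, so $aTb$ is the product of these two operators with a bounded one between them. It therefore lies in $\mathcal L^{n+}$.

2) Put $F=a^{1/s}+b^{1/s'}\in L^1$ and
$$S_N=\Big\{t:\ \int_{|x_l-t|\le r}F\,dx\le Nr\ \text{ for all } r>0\Big\}.$$
These sets are closed, and they cover almost all of $\mathbf R$ by the maximal theorem in one variable.

The kernel of $I_\varepsilon$ is at most $C\sum r^{1-n}\mathbf 1_{|x|\le r}$, summed over $r=2^{-j}\varepsilon$, $j\ge0$. Fix $r$ and a grid of cubes of side $r$. If a cube $Q$ meets $\{x_l\in S_N\}$, then $\int_{3Q}F\le CNr$. The cubes $3Q$ have bounded overlap, so the term of scale $r$ has norm at most
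$$Cr^{1-n}\sup_Q\|a\|_{L^2(Q)}\|b\|_{L^2(3Q)}\le Cr\,(Nr^{1-n})^{s+s'},$$
the supremum being over those cubes. The exponent of $r$ is positive, and summation finishes the proof. $\square$

Let $g$ be admissible. A *cutoff* is a Lipschitz function $f\ge0$, compactly supported in $U$, such that
$$\big\|\,|df|\,a_kI_\varepsilon a_{n-k}\big\|\to0\qquad(\varepsilon\to0)$$
for every middle $k$.

Every point has cutoffs equal to $1$ near it, with arbitrarily small support. Indeed, apply Lemma 1.2(2) to the $a_k$ restricted to a compact neighbourhood, and intersect the sets obtained for the different $k$. For large $N$, the set $S_N$ belonging to $x_l$ has positive measure in two prescribed intervals, one on each side of the point. So we can take $f=\prod_l f_l(x_l)$, with $f_l'$ vanishing outside $S_N$. The same construction works for two metrics at once.

PROPOSITION 1.3. *Let $f$ be a cutoff and let $\varepsilon$ be small. Between middle degrees:*

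a) *$fT$ and $Tf:\Omega^{k+1}\to\Omega^k$ lie in $\mathcal L^{n+}$, and their norms tend to $0$ with $\varepsilon$;*

b) *$\omega\mapsto df\wedge T\omega$ and $\omega\mapsto T(df\wedge\omega)$ are bounded on $\Omega^k$, and their norms tend to $0$ with $\varepsilon$;*

c) *$fJ$, $Jf$ and $df\wedge J$ are Hilbert–Schmidt.*

*Proof.* Trivialize each $\Omega^k$ isometrically and use (1), restricting the $a_k$ to a compact neighbourhood of $\operatorname{supp}f$. Up to bounded factors, the operators in a) become $a_kTa_{n-k-1}$, to which (A) and Lemma 1.2(1) apply. Those in b) are dominated by $|df|\,a_kI_\varepsilon a_{n-k}$ and by the adjoint of $|df|\,a_{n-k}I_\varepsilon a_k$. For c), the kernel of $J$ is bounded and the $a_k$ are locally in $L^2$. $\square$

## 2. Topological manifolds with a $W^{1,p}$ atlas

*Definition* 2.1. A closed oriented topological manifold $V$ is *of class $W^{1,p}$* if it is given a finite oriented atlas $\theta_i:\mathcal O_i\to U_i$, with $U_i\subset\mathbf R^n$ bounded, all of whose transition maps are in $W^{1,p}$. A measurable metric on $V$ is *admissible* if it is admissible in every chart.

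We fix the atlas and an admissible metric. Since $p>n$, the transition maps are differentiable almost everywhere, preserve null sets, and satisfy the change of variables formula. Measurable forms and their integrals are therefore defined on $V$.

For a middle degree $k\le m$, let $\mathcal A^k$ be spanned by the *test forms*
$$u=f_1\cdots f_r\,\theta_i^*\phi,\qquad r\ge0,$$
where $\phi\in C_c^\infty(U_i,\Lambda^k)$ and each $f_l$ is Lipschitz with compact support in some chart. In every chart $u\in L^{p/k}_{\rm loc}$. Smooth approximation of the transition maps shows that the distributional differential $du$ is given by the Leibniz rule. Thus it is independent of the chart and lies in $L^{p/(k+1)}_{\rm loc}$.

The space $\mathcal A^k$ is dense in $\Omega^k$. Also $d\mathcal A^k\subset\Omega^{k+1}$: the form $\theta_i^*d\phi$ is bounded in chart $i$, and $df_l\wedge\theta_i^*\phi$ is in $L^{p/m}$ in the chart of $f_l$, where (C) applies. Finally, mollifying a generator in its chart and using $n/p<1$, we get
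$$\int_V d(u\wedge u')=0,\qquad\int_V du\wedge du'=0\tag{3}$$
for test forms of the appropriate degrees.

To treat both parities together, put $X=V$ if $n$ is odd, and $X=V\times S^1$, with the product metric, if $n$ is even. Then $\dim X=2m+1$. In the odd case let $\mathcal A=\mathcal A^m$. In the even case let $\mathcal A$ be spanned by the forms
$$e^{ij\vartheta}(u+d\vartheta\wedge v),\qquad j\in\mathbf Z,\ u\in\mathcal A^m,\ v\in\mathcal A^{m-1}.$$
In a chart, $T$ and $J$ act in the variables of $V$ only, and (2) remains valid on $X$. In the even case we also count $fe^{i\vartheta}$ as a cutoff when $f$ is one. The norm estimates of Proposition 1.3 hold on $X$, since the extra term in b), which contains $d\vartheta$, is controlled by a).

Put $\sigma=(-1)^{m+1}$ and $\tau=i^{m+1}*:\Omega^{m+1}(X)\to\Omega^m(X)$. By (3), $\tau d$ is symmetric on $\mathcal A$. Define:

- $G$, the closure of $\mathcal A$ for the graph norm of $d$;
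- $B$, the closure of $d\mathcal A$ in $\Omega^{m+1}(X)$;
- $Z=(\tau B)^\perp$, the space of $z\in\Omega^m(X)$ with $\int z\wedge du=0$ for all $u\in\mathcal A$.

**The operator $D$ is the closure of $u+z\mapsto\tau du$ on $\mathcal A+Z$.** By (3) it is well defined and symmetric. For $\alpha\in\operatorname{dom}D$ we write $d\alpha=\tau^{-1}D\alpha\in B$. Symmetry gives
$$\int dy\wedge\alpha=\sigma\int y\wedge d\alpha\qquad(y\in G,\ \alpha\in\operatorname{dom}D).\tag{4}$$
In particular, $d\alpha$ is the distributional differential of $\alpha$ in every chart.

Multiplication by a cutoff need not preserve $\operatorname{dom}D$. The following lemma is our substitute.

LEMMA 2.2. *Let $f$ be a cutoff, $\varepsilon$ small, and $\omega\in B$. Then $fT\omega$ and $T(f\omega)$ belong to $G$, and*
$$f\omega=d(fT\omega)+fJ\omega-df\wedge T\omega,\tag{5}$$
$$f\omega=dT(f\omega)+J(f\omega)+T(df\wedge\omega).\tag{6}$$
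*Moreover $fJ\alpha\in G$ for every $\alpha\in\operatorname{dom}D$.*

*Proof.* The formulas follow from (2), since $\omega$ is closed. By these formulas and Proposition 1.3, the forms $fT\omega$ and $T(f\omega)$ depend continuously on $\omega$ in the graph norm. So we may assume $\omega=du$ with $u\in\mathcal A$.

Work in the chart of $f$, with forms that are trigonometric polynomials in $\vartheta$. Say that an $m$-form is *of type $p$* if its component of degree $k$ along $V$ is in $L^{p/k}_{\rm loc}$. Here $k=m$, and also $k=m-1$ if $n$ is even. Call $y$ *regular* if it has compact support, is of type $p$, and $dy\in L^{p/m}$. By (C) and mollification, regular forms belong to $G$.

The forms $u$ and $fu$ are of type $p$, and $df\wedge u\in L^{p/m}$. The operator $T$ gains one derivative. In the even case, $W^{1,p/m}_{\rm loc}\subset L^{p/(m-1)}_{\rm loc}$ because $p>n$. Hence $dTu$, $dT(fu)$ and $T(df\wedge u)$ are of type $p$. The first two are closed, and the differential of the third is in $L^{p/m}$. Now
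$$fT\,du=fu-f(Ju+dTu),$$
$$T(f\,du)=fu-J(fu)-dT(fu)-T(df\wedge u).$$
Here $fu\in\mathcal A$, and all the other terms on the right are regular.

For the last assertion, $fJ\alpha$ is regular if $\alpha$ has finitely many Fourier modes, and
$$d(fJ\alpha)=df\wedge J\alpha+fJ\,d\alpha.$$
The general case follows by continuity. $\square$

THEOREM 2.3. *Let $V$ be of class $W^{1,p}$, with an admissible metric.*

1) *$D$ is self-adjoint, and its inverse on its support is compact. This inverse is in $\mathcal L^{n+}$ if $n$ is odd, and in $\mathcal L^{n+}$ on each Fourier mode if $n$ is even.*

2) *For $h\in C_0(\mathbf R)$ and $f\in C(X)$, $\|[h(D/t),f]\|\to0$ as $t\to\infty$.*

*Proof.* 1) We have $D=0\oplus D'$ on $Z\oplus\tau B$, where $D'$ is closed, symmetric and densely defined, with dense range.

Let $\alpha\in\operatorname{dom}D'$ and $\gamma=*\bar\alpha$. Then $\gamma\in B$ and $\alpha\wedge\gamma=|\alpha|_g^2\mu_g$. For a cutoff $f\ge0$, formulas (6), (4) and (2) give
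$$\int f|\alpha|_g^2\mu_g=\int fT\,d\alpha\wedge\gamma+\int fJ\alpha\wedge\gamma+\int\alpha\wedge T(df\wedge\gamma).$$
Choose finitely many such cutoffs $f_l$ with $\sum f_l\ge1$, each with the operators $T_l,J_l$ of its own chart. By Proposition 1.3 b), we can fix $\varepsilon$ so small that the last terms add up to at most $\frac12\|\alpha\|^2$ in absolute value. Then
$$\|\alpha\|\le2\sum_l\big(\|f_lT_l\,d\alpha\|+\|f_lJ_l\alpha\|\big).\tag{7}$$

Suppose $n$ is odd. By (7), Proposition 1.3 and the min–max principle, the inclusion of $\operatorname{dom}D'$, with its graph norm, into $\Omega^m$ is in $\mathcal L^{n+}$. So $D'$ has closed range, and is therefore onto. A surjective symmetric operator is self-adjoint, and $D'^{-1}\in\mathcal L^{n+}$.

Suppose $n$ is even. The spaces $\mathcal A$, $B$ and $Z$ split into Fourier modes, so $D=\bigoplus_jD_j$. The same argument applies to each $D_j$. Let $\iota$ be contraction with $\partial_\vartheta$. For $u\in\mathcal A$ of mode $j$ we have
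$$ij\,u=d\iota u+\iota\,du,$$
and $d\iota u\in Z$ by (3). Thus $|D_j|\ge|j|$ on the support of $D_j$, and $D'^{-1}$ is compact.

2) Let $f$ be a cutoff and $\alpha,\alpha'\in\operatorname{dom}D$. Put $\omega=d\alpha$ and $\omega'=d\alpha'$. From (5) and (4),
$$\int f\omega\wedge\alpha'=\sigma\int fT\omega\wedge\omega'+\int fJ\omega\wedge\alpha'-\int df\wedge T\omega\wedge\alpha'.$$
From (6) and (4),
$$\sigma\int\alpha\wedge f\omega'=\int\omega\wedge T(f\omega')+\sigma\int fJ\alpha\wedge\omega'+\sigma\int\alpha\wedge T(df\wedge\omega').$$
The first terms on the right are equal, by (2). Since $fJ\alpha\in G$, formula (4) also gives
$$\sigma\int fJ\alpha\wedge\omega'=\int(df\wedge J\alpha+fJ\omega)\wedge\alpha'.$$
Subtracting, we obtain
$$\int f\omega\wedge\alpha'-\sigma\int\alpha\wedge f\omega'=-\int df\wedge(T\omega+J\alpha)\wedge\alpha'-\sigma\int\alpha\wedge T(df\wedge\omega').\tag{8}$$
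Replace $\alpha'$ by its conjugate and apply Proposition 1.3. For every $\eta>0$, a small enough $\varepsilon$ yields a constant $C_\eta$ such that
$$|\langle fD\alpha,\alpha'\rangle-\langle f\alpha,D\alpha'\rangle|\le\eta\big(\|D\alpha\|\|\alpha'\|+\|\alpha\|\|D\alpha'\|\big)+C_\eta\|\alpha\|\|\alpha'\|.$$

Let $R=(D/t\pm i)^{-1}$, and take $\alpha=R\xi$ and $\alpha'=R^*\xi'$. The left side becomes $t\,|\langle[R,f]\xi,\xi'\rangle|$. Therefore
$$\|[R,f]\|\le2\eta+C_\eta/t.$$
The two resolvent functions generate $C_0(\mathbf R)$, so 2) holds for cutoffs. The functions $f$ satisfying 2) for all $h$ form a unital $C^*$-subalgebra of $C(X)$. It separates points, so it is all of $C(X)$. $\square$

Now let $n$ be even, and write $\tau_V$ for the Hodge involution of $V$. Let $Z^{m-1}\subset\Omega^{m-1}(V)$ be the annihilator of $d\mathcal A^m$ for the wedge pairing. Let $d:\Omega^{m-1}\to\Omega^m$ be the closure of $v+z\mapsto dv$ on $\mathcal A^{m-1}+Z^{m-1}$, and let $P$ be the projection onto the closure of its range. On $m$-forms we realize the differential as $-\tau_Vd^*\tau_V$. Our realization of $d+d^*$ on $\Omega^m(V)$ is thus
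$$D_V=d^*-\tau_Vd^*\tau_V.$$

COROLLARY 2.4. *The operator $D_V$ is closed and densely defined, anticommutes with $\tau_V$, and has inverse in $\mathcal L^{n+}$ on its support. The projection $P$ commutes with $C(V)$ modulo compact operators.*

*Proof.* The zero mode $D_0$ exchanges the summands of $\Omega^m(V)\oplus d\vartheta\wedge\Omega^{m-1}(V)$. On the second summand it equals $\tau_Vd$, up to a scalar of modulus one. So $d$ has closed range, and inverse in $\mathcal L^{n+}$ on its support.

By (3), $P$ and $\tau_VP\tau_V$ are orthogonal. They project onto the supports of the two terms of $D_V$, and these terms take values in different degrees. This proves the assertions on $D_V$, anticommutation being clear from its formula.

Take $h\in C_0(\mathbf R)$ with $h(0)=1$. For every $t$, the projection onto $Z$ differs from $h(D/t)$ by a compact operator. By Theorem 2.3(2), its commutators with $C(X)$ are compact. On the summand $\Omega^m(V)$ of the zero mode, this projection is $1-\tau_VP\tau_V$. $\square$

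*Remark* 2.5. Suppose that test forms are a core for the distributional differential on $V$. Then $D$ for odd $n$, and $D_V$ for even $n$, are the operators of [8]. In the even case, let $z\in\ker D_V$ satisfy $\tau_Vz=\pm z$. Then $e^{i\vartheta}z$ lies in $G$ and is an eigenvector of $D$ with eigenvalue of modulus one. Hence $\ker D_V$ is finite dimensional, $(1+D_V^*D_V)^{-1/2}\in\mathcal L^{n+}$, and $P-\tau_VP\tau_V$ defines a Fredholm module as in [5].

## 3. Examples

The specific metric of [8] is $\bar g=\sum_j\mathbf 1_{\mathcal O_j}\theta_j^*g_0$, where $g_0$ is Euclidean. In this section $\lambda_1^2\ge\dots\ge\lambda_n^2$ are its eigenvalues in a chart. They satisfy $\lambda_n\ge1$ and $\lambda_1\in L^p(U_i)$.

3.1. *Quasiconformal manifolds.* After shrinking the charts, Gehring's theorem [7] makes a quasiconformal atlas of class $W^{1,p}$ for some $p>n$. The $\lambda_l$ are mutually comparable, so $a_k\le C\lambda_1^{(n-2k)/2}$. Take $s_k=(n-2k)/2p$ for the middle degree with $2k<n$, and take the other $s_k$ sufficiently small. Then (A), (B) and (C) follow from $p>n$. Thus $\bar g$ is admissible.

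3.2. *Manifolds of class $W^{1,p}$.* Let $\nu$ be the finite measure on $V$ obtained by adding the measures $\lambda_1^p\,dx$ of all the charts. In any chart, $\nu=M^pdx$ with $M\in L^p$ and $M\ge\lambda_1$. The function
$$\psi=\Big(\frac{d\mu_{\bar g}}{d\nu}\Big)^{1/p}=\frac{(\lambda_1\cdots\lambda_n)^{1/p}}M$$
is independent of the chart. Set $g=\psi^{2c}\bar g$, where $c\ge0$.

Write $b=c(n-2k)$ and assume $|b|\le p$. For the metric $g$ we have
$$a_k^2=M^{-b}\prod_{l\le n-k}\lambda_l^{1+b/p}\prod_{l>n-k}\lambda_l^{-1+b/p}\le M^{e_k},\qquad e_k=(n-k)\Big(1+\frac bp\Big)-b.$$
So we can take $s_k=e_k/2p$.

Let $\kappa=1$ for odd $n$ and $\kappa=2$ for even $n$, and put $w=c\kappa(p-m-1)/p$. The restriction on $b$ becomes $w\le p-m-1$, and
$$e_{n-m-1}=m+1-w,\qquad e_{m+1}=n-m-1+w+\frac{\kappa w}{p-m-1}.$$
If $n$ is even, then $e_m=m$. Consequently $g$ is admissible provided that
$$n+1-\frac{2w}\kappa\le\frac{2p}n,\qquad n+\frac{\kappa w}{p-m-1}<\frac{2p}{n-1},\qquad0<e_k\le p-2m.\tag{9}$$

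It suffices to treat the smallest exponent in the Theorem. Indeed, an atlas of class $W^{1,p}$ belongs to every lower class, and (C) weakens as $p$ increases.

- For $n\ge5$ and $p=\frac12n(n-1)+1$, take $w=\kappa$. The first inequality reads $n-1\le2p/n$. The second reads $\kappa^2(n-1)<n(n-1)-2m$, which is $n>2$ for odd $n$ and $n^2-6n+4>0$ for even $n$. The third holds because $0<e_k<m+2$ and $3m+2\le p$.
- For $n=3$ and $p=4$, take $w=\frac23$. Then $(e_1,e_2)=(\frac43,2)$, and (9) holds.
- For $n=4$ and $p=\frac{15}2$, take $w=\frac54$. Then $(e_1,e_2,e_3)=(\frac74,2,\frac{101}{36})$, and (9) holds.

This proves the existence statement of the Theorem. If $p\ge\frac12n(n+1)$, then (9) also holds with $w=0$. So the specific metric itself gives summability $\mathcal L^{n+}$ throughout the range of [8], and at its endpoint.

The next construction shows the limits of these exponents. Its second part adapts to forms the familiar obstruction from thin fibres; compare [3].

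PROPOSITION 3.3.

1) *If $n$ is odd and $n<p<\frac12n(n+1)$, the torus $\mathbf T^n$ has a $W^{1,p}$ atlas with the following property. For its specific metric, no self-adjoint extension of $\tau d|_{C^\infty}$ has compact inverse on its support.*

2) *If $n$ is even and $n<p<\frac12n(n-1)$, the torus $\mathbf T^n$ has a $W^{1,p}$ atlas with the following property. For no metric conformal to its specific metric does the projection $P$ onto $\overline{d\mathcal A^{m-1}}$ commute with $C(\mathbf T^n)$ modulo compact operators.*

*Proof.* Put $k=m$ in case 1) and $k=m-1$ in case 2).

In the unit ball of $\mathbf R^{2k+1}$, choose two disjoint $k$-tori with trivial normal bundles and linking number $\pm1$. For example, embed them as hypersurfaces in two $(k+1)$-planes meeting along a line, so that the regions they bound cut the line in interlocking intervals. Take disjoint tubular neighbourhoods, with coordinates $y\in\mathbf T^k$ and $z\in\mathbf R^{k+1}$, $|z|<1$. Take Thom forms $\omega_1,\omega_2$ pulled back from the $z$ variable and supported in $|z|\le\frac12$. Then $\omega_i=d\eta_i$ with $\eta_i$ smooth and compactly supported in the ball, and $\int\eta_1\wedge\omega_2=\pm1$.

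Place disjoint copies of this configuration in $\mathbf T^{2k+1}$, scaled by $r=2^{-j}$ for all large $j$, and scale the coordinates $(y,z)$ with them. In case 2), multiply by a circle with coordinate $x$.

Put $L=r^{-1/(k+1)}$. Let $\Lambda$ be a periodic function with slopes $\pm1$, and let $\chi$ be a smooth function supported in $|z|<1$ and equal to $1$ on $|z|\le\frac12$. For $1\le l\le k+1$, define a homeomorphism $\Theta_l$ by
$$y_1\mapsto y_1+H_l(z),\qquad H_l(z)=r\,\chi(z/r)\,\Lambda(Lz_l/r)$$
in every tube, and by the identity elsewhere.

The atlas consists of the standard charts and their compositions with the $\Theta_l$. Its transition maps are shears with Lipschitz constant $O(L)$ in the tubes of scale $r$. They are in $W^{1,p}$ if $\sum r^{2k+1}L^p<\infty$, that is, if $p<(k+1)(2k+1)$. This is the stated bound in both cases.

In the tubes, $\bar g$ is uniformly equivalent to $dy^2+dz^2+\sum dH_l^2$, with $dx^2$ added in case 2). Its volume density is $O(L^{k+1})$. On the support of $\omega_i$ we have $\sum dH_l^2=L^2dz^2$. Hence
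$$\|\omega_i\|^2\le Cr^{-2k-2}L^{-k-1}r^{2k+1}=C.$$
Having disjoint supports at different scales, these forms tend weakly to $0$ as $r\to0$.

In case 1), a compact inverse would give
$$1=\Big|\int\eta_1\wedge\omega_2\Big|=|\langle D^{-1}\tau\omega_1,\tau\omega_2\rangle|\to0,$$
which is absurd.

In case 2), we also have $\|dx\wedge\eta_1\|^2\le Cr^{-2k}L^{k+1}r^{2k+1}=C$. Fix a nonconstant real smooth function $\varphi(x)$, and put $f=\varphi'$ and $\alpha=d(\varphi\eta_1)$. Then $\alpha$ is bounded in $\Omega^m$ and tends weakly to $0$, while
$$\int f\alpha\wedge\omega_2=\pm\int\varphi'^2dx\ne0.$$
By (3), $\int P(f\alpha)\wedge\omega_2=0$. So $(1-P)f\alpha=[f,P]\alpha$ does not tend to $0$ in norm, and $[f,P]$ is not compact. Both $\Omega^m$ and $P$ depend only on the conformal class. $\square$

3.4. *The distributional domain.* On $\mathbf T^2\times\mathbf T^{n-2}$, let $(r,\phi)$ be polar coordinates in a small disc of the first factor, and let $y$ be the coordinate on the second. Take
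$$g=dr^2+r^{2-2\delta}d\phi^2+dy^2$$
over the disc, and the flat metric elsewhere. Its only eigenvalue different from $1$ is $r^{-2\delta}$. For small $\delta>0$, the computation of [8, §3.2] shows that a constant multiple of $g$ satisfies [8, Déf. 1.1].

Let $\chi(r)$ be smooth, equal to $1$ near $0$, and supported in the disc. Put $u=\chi\cos\phi$ and $v=\chi\sin\phi$. These functions are in $W^{1,1}$. They and their differentials have finite $g$-norm, because $\int_0^1r^{\delta-1}dr<\infty$. Moreover
$$\int_{\mathbf T^2}du\wedge dv=\int\chi\chi'\,dr\,d\phi=-\pi.$$
Set
$$\alpha=u\,dy_1\wedge\dots\wedge dy_{n-m-1},\qquad\beta=dv\wedge dy_{n-m}\wedge\dots\wedge dy_{n-2}.$$
Both forms lie in the distributional domain of $d$. We have $d\beta=0$ and $\int d\alpha\wedge\beta\ne0$.

For odd $n$, this shows that $\tau d$ is not symmetric on the distributional domain. For even $n$, suppose that $d+d^*$ anticommuted with $\tau$. Then $\tau$ would map $\ker d\cap\operatorname{dom}d^*$, which is dense in $\ker d$, into $\ker d^*$. So $\tau\beta$ would be orthogonal to $d\alpha$, a contradiction. Thus [8, Prop. 1.7] fails as stated in both parities.

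## 4. Consequences in K-homology

For $h\in C_0(0,\infty)$, extended by zero to $\mathbf R$, the operator $h(D/t)$ is compact. By Theorem 2.3,
$$\Phi_t(h\otimes f)=h(D/t)\,f$$
defines an asymptotic morphism from $C_0(0,\infty)\otimes C(X)$ to the compact operators. By [4], its homotopy class determines an element of $K_1(X)$. For odd $n$ this element is $\Sigma_V$. For even $n$, we define $\Sigma_V$ as its image under
$$K_1(V\times S^1)\to K_1(V\times\mathbf R)=K_0(V).$$
Part 1) of the next result completes the proof of the Theorem.

THEOREM 4.1.

1) *Any two admissible metrics give homotopic asymptotic morphisms. In particular, $\Sigma_V$ depends only on the oriented atlas.*

2) *If the atlas is smooth, $\Sigma_V$ is the class of the usual signature operator.*

3) *Suppose that each component of $V$ contains a ball met by only one chart. Then $\Sigma_V$ is a basis of $K_*(V)\otimes\mathbf Z[\frac12]$ over $K^*(V)\otimes\mathbf Z[\frac12]$.*

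The hypothesis of 3) can always be arranged by deleting a small closed ball from the other charts.

*Proof.* 1) Let $q_0,q_1$ be the pointwise quadratic densities $|\omega|_g^2\mu_g$ of the two metrics on $(m+1)$-forms of $X$. Put $q_s=(1-s)q_0+sq_1$. Let $\Omega^{m+1}_s$ be the corresponding Hilbert space and $\Omega_s^m$ its dual for the wedge pairing. Define the pointwise unitary $\tau_s$ by
$$\langle\tau_s\omega,\alpha\rangle_s=i^{m+1}\int\omega\wedge\bar\alpha.$$
Define $B_s$ and $D_s$ from $\mathcal A$ as before, and use cutoffs common to both metrics.

The estimates used in Section 2 hold uniformly in $s$:

- The bounds of Proposition 1.3 b) on $\Omega_s^{m+1}$ follow by adding those for $q_0$ and $q_1$.
- For $i=0$ or $i=1$ we have $q_s\ge q_i/2$. So the inclusions $\Omega_s^{m+1}\to\Omega_i^{m+1}$ and $\Omega_i^m\to\Omega_s^m$ have norm at most $\sqrt2$. This controls $fT$, $Tf$ and the contraction $\iota$.
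- The terms containing $J$ need only local integrability of the weights and their inverses, which is uniform.

Mollifications of regular forms converge for both metrics, hence for $q_s$. So Lemma 2.2 and Theorem 2.3 hold for $D_s$, with the limit in Theorem 2.3(2) uniform in $s$.

It remains to prove continuity in $s$. Let $\mathcal H$ be the Hilbert space of $q_0+q_1$. The pointwise positive square root of $q_s$ relative to $q_0+q_1$ is a unitary $U_s:\Omega_s^{m+1}\to\mathcal H$ commuting with $C(X)$. For $\beta\in\mathcal H$, the map $s\mapsto U_s\beta$ is continuous.

Extend the inverse of $D_s$ by zero on the kernel, and transport it by $U_s\tau_s^{-1}$ to a compact self-adjoint operator $A_s$ on $\mathcal H$. Then
$$\langle A_s\xi,\xi\rangle=\ell(\omega,\omega),$$
where $\omega$ is the projection of $U_s^{-1}\xi$ onto $B_s$, and $\ell$ is the continuous extension of
$$\ell(du,du')=(-i)^{m+1}\int u\wedge d\bar u'.$$
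This last expression does not depend on $s$.

Let $s_j\to s$, and let $\xi_j$ be unit vectors converging weakly to $\xi$. Let $\omega_j\in B_{s_j}$ and $\omega\in B_s$ be the associated forms. For large $j$,
$$q_s\le2q_{s_j},\qquad|s-s_j|(q_0+q_1)\le q_{s_j}.$$
By the first inequality, $(\omega_j)$ is a bounded sequence in $B_s$. By the second, for $\beta\in d\mathcal A$,
$$\langle\omega_j,\beta\rangle_s=\langle\xi_j,U_{s_j}\beta\rangle+O(|s-s_j|^{1/2})\to\langle\omega,\beta\rangle_s.$$
Thus $\omega_j\to\omega$ weakly in $B_s$. The form $\ell$ is compact on $B_s$, and $A_s$ is compact, so
$$\langle(A_{s_j}-A_s)\xi_j,\xi_j\rangle\to0.$$
Every sequence of unit vectors has a weakly convergent subsequence. Hence $s\mapsto A_s$ is norm continuous.

Finally, $h(D_s/t)$ corresponds to $\tilde h(tA_s)$, where $\tilde h(x)=h(1/x)$ and $\tilde h(0)=0$. Since $\tilde h$ is continuous, these operators give the required homotopy.

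2) By 1), we may take the metric smooth. The positive spectral projection $P_+$ of $\tau d$ defines a Toeplitz extension of $C(X)$, which represents the signature class of $X$. This is shown in [8, §4], by an argument for smooth metrics that Example 3.4 does not affect. By Theorem 2.3, $(1+|D|/t)^{-1}P_+$ is a quasicentral approximate unit for this extension. So $\Phi$ is the asymptotic morphism associated with it in [4]. For even $n$, the signature class of $V\times S^1$ is the product of that of $V$ with a generator of $K_1(S^1)$ [10]. We fix the signs of the suspension isomorphisms accordingly.

3) We may assume $V$ connected. Let $O$ be a small ball met by only one chart. Making the metric Euclidean on $O$ preserves admissibility. Identify $O$ with a ball in a flat torus, and let $\hat D$ be the operator of that torus.

Test forms are locally Lipschitz on $O$. So, for a cutoff $f$ supported over $O$, the forms of Lemma 2.2 are graph limits of smooth forms supported over $O$. They therefore belong to the spaces $G$ of both manifolds. Hence (8) holds for $\alpha\in\operatorname{dom}D$ and $\alpha'\in\operatorname{dom}\hat D$. As in Theorem 2.3, it follows that
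$$\|f\,h(D/t)-h(\hat D/t)\,f\|\to0.$$
These cutoffs generate the ideal of functions vanishing outside $O$, or outside $O\times S^1$ in the even case. The two classes thus have the same restriction to $K_n(O)\cong\mathbf Z$.

By 2), this restriction is $\pm2^m$, the multiplicity of the signature symbol. The restriction of a class to small balls is locally constant, so $\Sigma_V$ restricts to $\pm2^m$ near every point. It is therefore an orientation for K-theory with $2$ inverted, and the assertion is Poincaré duality for this orientation. $\square$
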